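\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Finiteness of non-varying strata]{Quadratic differentials in higher genus:\\ finiteness of non-varying strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and M\"oller found strata of quadratic differentials in low genus on which the sum of Lyapunov exponents is the same for all Teichm\"uller curves, and they expected their list to be complete. We prove that each genus $g\geq 2$ contains only finitely many such strata. We also prove that, hyperelliptic components aside, there are only finitely many with a given number of poles. In particular, every non-hyperelliptic component of a stratum of holomorphic quadratic differentials of large genus is varying.
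\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\QQ(d_1,\ldots,d_l)$ be the stratum of pairs $(X,q)$, where $X$ is a Riemann surface of genus $g$ and $q$ is a quadratic differential, not a global square, with singularities of orders $d_i\in\{-1,1,2,\ldots\}$. We write $k$ for the number of poles. For a Teichm\"uller curve in the stratum, $L^+$ denotes the sum of the $g$ non-negative Lyapunov exponents on $H^1(X,\mathbb R)$. A connected component is \emph{non-varying} if $L^+$ takes a single value on its Teichm\"uller curves, and \emph{varying} otherwise.

Strata of genus zero and hyperelliptic components are non-varying \cite{EKZ}. Chen and M\"oller \cite[Theorem~1.3]{CM} added the families $\QQ(n,-1^n)$ and $\QQ(n-1,1,-1^n)$ in genus one, and a finite list in genus two, three and four. A computer search in dimension at most nine led them to expect that there are no others. They pointed out that they had no argument for strata of large dimension \cite[Appendix~C]{CM}. We give such an argument whenever either the genus or the number of poles is bounded.

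\begin{theorem}\label{thm:genus}
For each $g\geq 2$, only finitely many strata of genus $g$ have a non-varying component.
\end{theorem}

The two families above show that this fails for $g=1$.

\begin{theorem}\label{thm:poles}
For each $k\geq 0$ there is a $g_0(k)$ such that every non-hyperelliptic component with $k$ poles and genus at least $g_0(k)$ is varying. More precisely, put $N=\sum (d_i+2)$. The component contains two finite sets of Teichm\"uller curves whose weighted averages of $L^+$ differ by
$$\frac{\log N}{N^2}+O_k\Big(\frac1{N^2}\Big).$$
\end{theorem}

Taking $k=0$, only finitely many non-hyperelliptic components of strata of holomorphic quadratic differentials are non-varying.

These results fall short of showing that the list in \cite{CM} is complete. We do not compute the thresholds, and we do not exclude a sequence of non-varying strata along which $g$ and $k$ both tend to infinity.

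The closest earlier work is Chen's classification of the non-varying strata of \emph{abelian} differentials \cite{Ch}. He compares averages over Hurwitz spaces of torus covers with the Siegel--Veech constant of the whole stratum, which is controlled by volume recursions. The use of Hurwitz averages, and of a full cycle to reduce to hook characters, also appears below. Lacking such control of quadratic strata, we always compare two families of covers with each other. For quadratic differentials, Grivaux and Hubert \cite{GH} observed that covers branched over three points have $L^+=0$, and Fougeron \cite{Fo} and Chen and Yu \cite{CY} obtained upper bounds on the exponents.

Both proofs exploit the cycle structure of a product of two involutions. In large genus it produces a logarithm that no other term can cancel. In fixed genus it produces a pole of a rational function, whose residue vanishes only for $g=1$.

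Section~\ref{sec:back} expresses $L^+$ in terms of permutations. Section~\ref{sec:poles} proves Theorem~\ref{thm:poles}. Sections~\ref{sec:many} and~\ref{sec:large} prove Theorem~\ref{thm:genus}, and the residue is evaluated in Appendix~\ref{sec:res}.

\section{Background on pillowcase covers}\label{sec:back}

\subsection{Components}
We use the following facts from \cite{MS,La,CM}. A stratum with $g\geq1$ and $k\geq 3$ is non-empty and connected. For $g\geq5$ every stratum has exactly one non-hyperelliptic component. In a hyperelliptic component, $q$ has at most four singularities and is invariant under the hyperelliptic involution. Note that $k$ is determined by $g$ and the orders of the zeros.

\subsection{Averages of $L^+$}
The \emph{pillowcase} is $\PP^1$ with the differential $dx^2/x(x-1)(x-t)$, and its \emph{corners} are $0,1,t,\infty$. A \emph{pillowcase cover} is a connected cover branched only over the corners, equipped with the pullback differential. A point of ramification index $e$ over a corner has order $e-2$. Letting $t$ move, we obtain a Teichm\"uller curve. Up to scaling, pillowcase covers are dense in every stratum.

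A cover of degree $N$ is given by a transitive tuple $(\sigma_1,\ldots,\sigma_4)$ in $S_N$ with product one. For a permutation or conjugacy class $\sigma$ put
$$w(\sigma)=\sum_{\text{cycles of }\sigma}\frac1{\text{length}}.$$
We write $\EE_S$ for the mean over a finite set $S$, and $(x)_j=x(x-1)\cdots(x-j+1)$.

\begin{proposition}\label{prop:L}
Let $S$ be a non-empty set of transitive tuples with $\sigma_i$ in fixed classes $C_i$, none of which gives a global square. Suppose $S$ is invariant under conjugation and under the pure braid group. Then the mean $L^+(S)$ of $L^+$ over $S$ satisfies
\begin{equation}\label{eq:L}
6L^+(S)=N-\sum_{i=1}^4w(C_i)+\EE_S\big[w(\sigma_3\sigma_4)+w(\sigma_2\sigma_3)+w(\sigma_2\sigma_4)\big].
\end{equation}
\end{proposition}

\begin{proof}
This is a form of the formula of \cite{EKZ}. We may assume that $S$ is one orbit. Let $H\to\MM_{0,4}$ be a connected unramified cover, of degree $D$, which carries the corresponding family and over which it has stable reduction. The Euler characteristic of $H$ is $-D$, so \cite[Propositions~4.1 and~4.2]{CM} give
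\begin{equation}\label{eq:lambda}
L^+=\frac{2\deg\lambda}{D}=\kappa+\frac{\deg\delta}{6D},\qquad \kappa=\frac1{24}\sum_i\frac{d_i(d_i+4)}{d_i+2}.
\end{equation}
For $e=d+2$ we have $d(d+4)/(d+2)=e-4/e$. Hence $6\kappa=N-\sum w(C_i)$.

The loops pinched at the three cusps of $\MM_{0,4}$ have monodromy $\sigma_3\sigma_4$, $\sigma_2\sigma_3$ and $\sigma_2\sigma_4$. At a cusp of $H$ of ramification index $\rho$, a $b$-cycle of this monodromy gives a node of multiplicity $\rho/b$ on the admissible cover. Every rational tail carries at least two poles. So forgetting the regular points over the corners contracts only rational bridges, and this preserves the total multiplicity. Thus $\deg\delta/D$ is the last term of \eqref{eq:L}.
\end{proof}

If $S$ lies in a non-varying component, then $L^+(S)$ is the constant value of $L^+$ there.

\begin{lemma}\label{le:zero}
A component of genus $g\geq1$ that contains a Teichm\"uller curve with $L^+=0$ is varying.
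\end{lemma}

\begin{proof}
By \cite[Section~3.1]{GH}, $L^+=0$ if and only if $X$ is constant along the curve. Suppose this holds for all pillowcase covers in the component. By density, the map to $\MM_g$ then has zero derivative along every Teichm\"uller disc. There is a dense $\mathrm{GL}_2^+(\mathbb R)$-orbit by ergodicity \cite{Ve}, so the map is constant. But the component has dimension $2g-2+l$, while the differentials with $l$ singularities on a fixed $X$ depend on at most $l+1$ parameters. For $g=1$, translations and Abel's theorem lower this to $l-1$. In all cases we have a contradiction.
\end{proof}

\section{Bounded number of poles}\label{sec:poles}

In this section $k$ is fixed and implied constants depend only on $k$. We place all singularities over one corner, as in \cite{EO}, and compare the two smallest possible degrees.

\subsection{Products of two involutions}
Let $N=2n$ and let $I\subset S_N$ be the class of fixed-point-free involutions. Let $\alpha$ be the product of two independent uniform elements of $I$, and denote expectation by $\EE_n$. Put
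$$M_n=\EE_n[w(\alpha)],\qquad u_n=4^{-n}\binom{2n}{n}.$$

The orbits of the two involutions are alternating polygons. A $2b$-gon can be labelled in $(2b-1)!$ ways and gives two $b$-cycles of $\alpha$. So the numbers $Y_b$ of $2b$-gons take the values $y_b$ with probability $u_n^{-1}\prod(2b)^{-y_b}/y_b!$. It follows that, for a class function $F$ and $s=\sum ba_b\leq n$,
\begin{equation}\label{eq:palm}
\EE_n\Big[F(\alpha)\prod_b(Y_b)_{a_b}\Big]=\frac{u_{n-s}}{u_n}\prod_b(2b)^{-a_b}\;\EE_{n-s}[F(\beta\times\alpha)],
\end{equation}
where $\beta\in S_{2s}$ has $2a_b$ cycles of length $b$.

\begin{lemma}\label{le:M}
We have
\begin{equation}\label{eq:M}
M_{n+1}-M_n=\frac{1-\sum_{i=1}^n\frac1{2i-1}}{(n+1)(n+\frac12)}=-\frac{\log n}{2n^2}+O(n^{-2}).
\end{equation}
For a fixed polynomial $f$ in the $Y_b$ we have $\EE_n[f]=O(1)$ and
$$\EE_n[f\cdot(w(\alpha)-M_n)]=\gamma(f)+O(1/n),$$
where $\gamma$ is linear and $\gamma\big(\prod(Y_b)_{a_b}\big)=\prod(2b)^{-a_b}\sum 2a_b/b$.
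\end{lemma}

\begin{proof}
By \eqref{eq:palm}, the series $\Phi=\sum u_nM_nx^n$ equals $(1-x)^{-1/2}\sum x^b/b^2$. Hence
$$(1-x)\Phi'-\tfrac12\Phi=-x^{-1}(1-x)^{1/2}\log(1-x).$$
The coefficient of $x^n$ on the left is $(n+\frac12)u_n(M_{n+1}-M_n)$. On the right it is $-\partial_a[x^{n+1}](1-x)^a$ at $a=\frac12$, which equals $\frac{u_n}{n+1}\big(1-\sum_{i\leq n}\frac1{2i-1}\big)$. This proves \eqref{eq:M}.

The rest follows from \eqref{eq:palm} with $F=1$ and $F=w-M_n$. Indeed, for fixed $s$ both $u_{n-s}/u_n-1$ and $M_{n-s}-M_n$ are $O(1/n)$.
\end{proof}

\subsection{The character sum}
The \emph{level} of a partition $\lambda$ of $N$ is $N-\max(\lambda_1,\lambda_1')$. We need three facts about the characters $\chi_\lambda$ of $S_N$.
\begin{itemize}
\item[(A)] Fix $\varepsilon>0$ and $b$, and let $N$ be large. If at most $N^\varepsilon$ points lie in cycles of $\sigma$ shorter than $b$, then $|\chi_\lambda(\sigma)|\leq\chi_\lambda(1)^{1/b+2\varepsilon}$. This is a special case of \cite[Theorem~1.1]{LaS}.
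\item[(B)] For fixed $s>0$ and $J$, the sum of $\chi_\lambda(1)^{-s}$ over all $\lambda$ of level at least $J$ is $O(N^{-sJ})$ \cite[Proposition~2.5]{LiS}.
\item[(C)] For a fixed partition $\rho$ of $j$ and large $N$, the character $\chi_{(N-j,\rho)}$ is a fixed polynomial in the numbers $c_b$ of $b$-cycles. It has degree $j$ when $c_b$ is given weight $b$, and its value at $1$ has degree $j$ in $N$ \cite[I.7, Example~14]{Mac}.
\end{itemize}
Separating low levels from a tail in this way is a standard method for random covers; see \cite{LiS,MNP}.

Call a class $C\subset S_N$ \emph{admissible} if it has sign $(-1)^n$, at most $k$ fixed points and at most one $2$-cycle. Let $T(C)$ be the set of all tuples in $C\times I^3$ with product one, transitive or not. Put
$$A_\lambda=\frac{\chi_\lambda(C)\chi_\lambda(I)}{\chi_\lambda(1)}.$$
For $\lambda=(N-j,\rho)$, write $A_\rho=A_\lambda$ and $\gamma_\rho=\gamma(\chi_\lambda(\alpha))$. By (C), $\gamma_\rho$ does not depend on $N$.

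\begin{lemma}\label{le:char}
For admissible $C$ we have $|T(C)|=\big(2+O(1/N)\big)|C||I|^3/N!$ and
$$\EE_{T(C)}[w(\sigma_3\sigma_4)]=M_n+\sum_{1\leq|\rho|<28}\gamma_\rho A_\rho+O(N^{-2}).$$
\end{lemma}

\begin{proof}
By the Frobenius formula, for a class function $F$,
$$\sum_{T(C)}F(\sigma_3\sigma_4)=\frac{|C||I|^3}{N!}\sum_\lambda A_\lambda\,\EE_n[\chi_\lambda(\alpha)F(\alpha)].$$
Conjugate partitions contribute equally, because $\alpha$ is even and $C$ and $I$ have the same sign.

We first bound the tail. By (A), $|A_\lambda|\leq\chi_\lambda(1)^{-1/6+4\varepsilon}$. Also $\EE_m[\chi_\mu(\alpha)]=\chi_\mu(I)^2/\chi_\mu(1)=O(\chi_\mu(1)^{4\varepsilon})$, uniformly in $m$ and $\mu\vdash 2m$. Apply \eqref{eq:palm} to $\EE_n[\chi_\lambda Y_b]$ and remove the two $b$-cycles by the Murnaghan--Nakayama rule. This leaves at most $N^2$ terms $\pm\chi_\mu$ with $\mu\subset\lambda$, so that $\chi_\mu(1)\leq\chi_\lambda(1)$. Since $w=\sum 2Y_b/b$ and $M_n$ is bounded, we get
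$$\EE_n[\chi_\lambda w]=O\big(N^2\chi_\lambda(1)^{4\varepsilon}\big).$$
Choose $\varepsilon$ with $8\varepsilon\leq\frac16-\frac17$. By (B), the levels $\geq28$ contribute $O(N^{2-28/7})=O(N^{-2})$, both for $F=1$ and for $F=w$.

For $1\leq j=|\rho|<28$, fact (C) gives $\chi_\lambda(C)=O(N^{\lfloor j/3\rfloor})$ and $\chi_\lambda(I)=O(N^{\lfloor j/2\rfloor})$. Hence $A_\rho=O(1/N)$. Now take $F=1$ and $F=w-M_n$ and apply Lemma~\ref{le:M}.
\end{proof}

\subsection{Covers outside the component}

\begin{lemma}\label{le:bad}
Let $C$ be admissible. Consider the tuples in $T(C)$ that
\begin{itemize}
\item[i)] have an invariant subset of size $s$ with $4\leq s\leq n$, or
\item[ii)] are transitive and give a global square, or
\item[iii)] are transitive and lie in a hyperelliptic component.
\end{itemize}
The sum of $1+w(\sigma_3\sigma_4)$ over these tuples is $O(N^{-2}|T(C)|)$.
\end{lemma}

\begin{proof}
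i) The size $s$ is even, and the restrictions of $\sigma_1$ to the subset and to its complement are admissible. Lemma~\ref{le:char} shows that the sum of $1+w$ over $T(C')$ is $O(|C'||I'|^3/N'!)$ for admissible $C'$ in any degree $N'$. This is trivial when $N'$ is bounded.

Let $i_s$ be the number of $s$-element subsets that are invariant under a given $\sigma_1\in C$ and on which $\sigma_1$ has a class $C'$ with $T(C')\neq\emptyset$. Apply the above bound to the subset and to its complement, using that $w$ is additive. Relative to $|T(C)|$, the contribution of size $s$ is at most a constant times
\begin{equation}\label{eq:is}
i_s\binom{n}{s/2}^3\binom Ns^{-2}\leq i_s\binom Ns^{-1/2}.
\end{equation}

We claim that $C'$ has at most $s/2-2$ cycles of length $\geq3$. For $s=4$ it lies in the Klein four-group. For $s=6$ it is odd, hence not of type $(3,3)$. For $s\geq8$ we have $\lfloor s/3\rfloor\leq s/2-2$. Thus \eqref{eq:is} is $O(N^{-2})$ for each fixed $s$.

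For general $s$ and $0<x\leq1$ we have $i_sx^s\leq2^{k+1}(1+x^3)^{N/3}$. Take $x^3=s/(N-s)$ and put $E=N^N/\big(s^s(N-s)^{N-s}\big)$. Then $i_s\leq2^{k+1}E^{1/3}$, while $\binom Ns\geq E/(N+1)$ and $E\geq(N/s)^s$. So \eqref{eq:is} is $O(N^{1/2}(s/N)^{s/6})$. The sum of these bounds over $22\leq s\leq n$ is $O(N^{-2})$.

Since $w\leq N$, in the other two cases it suffices to show that the proportion of tuples is exponentially small. For large $N$ we have $|T(C)|\geq|I|^3/z_C$, where $z_C=N!/|C|$ and $|I|=2^nn!\,u_n$. Let $\mathrm p(n)$ be the number of partitions of $n$.

ii) Here each $\sigma_i$ exchanges some set $B$ of $n$ sheets with its complement. So $C$ consists of $m\leq(n+1)/2$ even cycles. Halving their lengths gives a class $\bar C\subset S_n$ with $z_C=2^mz_{\bar C}$. Given $B$ and $\sigma_2$, the involutions $\sigma_3,\sigma_4$ correspond to two permutations of $B$, and $(\sigma_2\sigma_3\sigma_4)^2|_B\in\bar C$ is a commutator of these. By the Frobenius formula, an element of $S_n$ is a commutator in at most $n!\,\mathrm p(n)$ ways. So there are at most $\binom Nn(n!)^3\mathrm p(n)/z_{\bar C}$ such tuples. Their proportion is at most $2^{m-n}\mathrm p(n)u_n^{-2}$.

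iii) All singularities lie over one corner. Hence the covering map is given by integrating $\pm\sqrt q$ from any singularity, and the hyperelliptic involution is a deck transformation. The tuple therefore commutes with an element of $I$. The centralizer of this element contains at most $2^n(\mathrm p(n)\,n!)^{1/2}$ involutions. So there are at most $e^{O(n)}(n!)^{5/2}$ such tuples. Since $C$ has at most five cycles, $|T(C)|\geq(n!)^3N^{-O(1)}$.
\end{proof}

\subsection{The comparison}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
Let $g\geq5$ and $N=\sum(d_i+2)=4g-4+2l$. Let $C^0\subset S_N$ have cycle lengths $d_i+2$, and let $C^1\subset S_{N+2}$ have one additional $2$-cycle. Both classes are admissible, and their transitive tuples have the given orders of singularities.

For $m=0,1$, let $S^m\subset T(C^m)$ consist of the transitive tuples in the non-hyperelliptic component. Let $x_m$ and $y_m$ be the means of $w(\sigma_3\sigma_4)$ over $T(C^m)$ and over $S^m$. Braid moves permute the last three corners and preserve $S^m$, so Proposition~\ref{prop:L} gives $L^+(S^m)=\kappa+y_m/2$.

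We compare $x_0$ and $x_1$ by Lemma~\ref{le:char}. Let $j=|\rho|$. Replacing $N$ by $N+2$ in the rational function $\chi_\lambda(I)/\chi_\lambda(1)$ changes $A_\rho$ by $O(N^{-2})$. The extra $2$-cycle does not change $\chi_\lambda(C)$ if $j=1$, and changes it by $O(N^{\lfloor(j-2)/3\rfloor})$ otherwise. For $j\geq3$ this again changes $A_\rho$ by $O(N^{-2})$. For $j=2$ we have
$$\chi_{(N-2,2)}=\tfrac12c_1(c_1-3)+c_2,\qquad \chi_{(N-2,1,1)}=\tfrac12(c_1-1)(c_1-2)-c_2,$$
so both $A_\rho$ increase by $1/N+O(N^{-2})$. On $\alpha$, the sum of these two characters is $4(Y_1)_2-2Y_1+1$, on which $\gamma$ takes the value $2$. Therefore
\begin{equation}\label{eq:x}
x_1-x_0=M_{n+1}-M_n+\frac2N+O(N^{-2}).
\end{equation}

The term $2/N$ comes from disconnected covers. On an orbit of size two, all four $\sigma_i$ are transpositions. This cannot occur in $T(C^0)$, so $x_0=y_0+O(N^{-2})$ by Lemma~\ref{le:bad}. In $T(C^1)$ it occurs with probability
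$$\vartheta=\binom{N+2}{2}\frac{|T(C^0)|}{|T(C^1)|}=\frac{N+2}{(N+1)^2}\big(1+O(1/N)\big)=\frac1N+O(N^{-2}),$$
and on this event the mean of $w(\sigma_3\sigma_4)$ is $2+x_0$. Lemma~\ref{le:bad} gives
$$x_1=(1-\vartheta)y_1+\vartheta(2+x_0)+O(N^{-2}).$$
Together with \eqref{eq:x}, this yields $(1-\vartheta)(y_1-y_0)=M_{n+1}-M_n+O(N^{-2})$. By \eqref{eq:M},
$$L^+(S^0)-L^+(S^1)=\frac{\log N}{N^2}+O(N^{-2}).$$
Since $N>4g-4$, this is non-zero for $g\geq g_0(k)$.
\end{proof}

\section{Fixed genus: many zeros}\label{sec:many}

From now on the genus is fixed. We describe a stratum by its zeros $d_1\geq d_2\geq\cdots$.

\subsection{Isotrivial Teichm\"uller curves}

\begin{proposition}\label{prop:iso}
A stratum of genus $g\geq1$ contains a Teichm\"uller curve with $L^+=0$, and is therefore varying, in each of the following cases:
\begin{itemize}
\item[(a)] $d_1>4g$ and $d_2\geq4g$;
\item[(b)] $d_1\geq12g-6$ and there are at least $4g-1$ simple zeros;
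\item[(c)] there are at least $8g+4$ zeros of the same order $d\geq2$.
\end{itemize}
\end{proposition}

\begin{proof}
As in \cite{GH}, we look for a cover that is unramified over $t$. Then $X$ does not depend on $t$, so $L^+=0$. It suffices to arrange the genus and the zeros. Our covers have degree at least three, hence at least three poles, so the stratum is connected and Lemma~\ref{le:zero} applies.

The preimage of the real line triangulates $X$, with vertices over $0,1,\infty$. Call a vertex \emph{regular} if it has order zero. A \emph{move} along an edge $uv$ slits $X$ along that edge and glues in one new sheet, slit along the same segment. A move preserves the genus and all adjacencies. It raises the orders of $u$ and $v$ by one and creates a pole adjacent to both.

Suppose $v$ is adjacent to a pole $p$. The move along $vp$ raises the order of $v$, makes $p$ regular, and creates a pole adjacent to $v$ and $p$. Repeating this, we can \emph{raise} $v$ to any larger order without affecting other zeros. After at least one such step the cover has a pole adjacent to a regular vertex, and we call such a cover \emph{extendable}. Raising that regular vertex adds a zero of any prescribed order and leaves the cover extendable. So it suffices to construct an extendable cover of genus $g$ having some of the required zeros.

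(a) For a $4g$-cycle $c$, the triple $(c,c^{2g-1},c^{2g})$ defines a cover of genus $g$. Its only zeros are two adjacent vertices $u,v$ of order $4g-2$. Two moves along $uv$ bring both orders to $4g$ and create two poles. Use one pole to raise $u$ to order $d_1$ and the other to raise $v$ to order $d_2$.

(b) The barycentric subdivision of a one-vertex triangulation of genus $g$ gives a cover with profiles $(12g-6)$, $(3^{4g-2})$, $(2^{6g-3})$. Let $u$ be its vertex of order $12g-8$. A move along an edge from $u$ to a regular vertex creates one more simple zero and a pole adjacent to $u$. Now raise $u$ to order $d_1$.

(c) Start with the extendable cover $x\mapsto x^2$, which has two poles among its vertices. Given a regular vertex $v$ adjacent to a pole $p$, make two moves along $vp$. Then $v$ and $p$ have orders $2$ and $1$, and two new poles are adjacent to both. Use these to raise $v$ and $p$ to order $d$. The result is extendable, and has two more zeros of order $d$ and one more pole among its vertices.

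After $2g+1$ such rounds we have genus zero, $4g+2$ zeros, and $2g+3$ poles among the vertices. Set aside one pole adjacent to a regular vertex, and take the double cover branched at the other $2g+2$. It has genus $g$, has $8g+4$ zeros of order $d$, and is extendable.
\end{proof}

\begin{remark}
For $g=1$, make $b-2$ moves along $uv$ in (a) and then raise $u$. This shows that $\QQ(a,b,-1^{a+b})$ is varying for all $a\geq b\geq3$, as suspected in \cite[Section~8]{CM}.
\end{remark}

\subsection{Many simple zeros}

\begin{proposition}\label{prop:simple}
Fix $g\geq2$ and a finite collection $\mu$ of orders of zeros. For all large $m$, the stratum $\QQ_m$ of genus $g$ with zeros $(\mu,1^m)$ is varying.
\end{proposition}

\begin{proof}
Consider the Latt\`es map
$$\psi(x)=\frac{x(x-2)^3}{(1-2x)^3}=1+\frac{(x-1)(x+1)^3}{(1-2x)^3}.$$
It fixes $0,1,\infty$ and is unramified there. Its only critical points are $2,-1,\frac12$, which have index three and map to $0,1,\infty$.

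Let $f$ be a pillowcase cover of degree $e$ in $\QQ_j$ with general fourth corner $t$. Then $\psi\circ f$ is a pillowcase cover with fourth corner $\psi(t)$, and it lies in $\QQ_{j+3e}$. As $t$ moves, the two covers have the same underlying family of curves. So in \eqref{eq:lambda} the number $\deg\lambda$ is unchanged, while $D$ is multiplied by four. Thus composing with $\psi$ divides $L^+$ by four.

Choose $j_0$ so that $\QQ_{j_0-2}$ has at least three poles. For each $j\geq j_0$, the stratum $\QQ_j$ contains pillowcase covers of all large degrees. To see this, take a cover in $\QQ_{j-2}$ and refine its tiling by squares until some horizontal edge joins two regular points. Slit it along this edge. Glue in a pillowcase of the same width and $h$ times the height, slit along its bottom edge. This adds two simple zeros and two poles, and increases the degree by any $h\geq1$.

For large $m$ write $m=j+15e$ with $j_0\leq j<j_0+15$. Choose a cover $f$ of degree $e$ in $\QQ_j$, and let $\ell$ be its value of $L^+$. Stretching it horizontally by the factor five gives a cover $f'$ of degree $5e$ on the same Teichm\"uller curve. Both $\psi\circ\psi\circ f$ and $\psi\circ f'$ lie in $\QQ_m$, and their values of $L^+$ are $\ell/16$ and $\ell/4$. If $\ell\neq0$ these differ. If $\ell=0$, apply Lemma~\ref{le:zero}.
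\end{proof}

\section{Fixed genus: one large zero}\label{sec:large}

The remaining case contains the non-varying families of genus one, so the hypothesis $g\geq2$ must enter here.

\begin{proposition}\label{prop:large}
Fix $g\geq2$ and a finite, possibly empty, collection $\nu=(\nu_i)$ of orders of zeros. For all large $d$, the stratum of genus $g$ with zeros $(d,\nu)$ is varying.
\end{proposition}

\subsection{A sequence of Hurwitz spaces}
Put $N=d+2$, and fix the parity $\epsilon\in\{0,1\}$ of $N$. Let $r\geq1$ be an integer such that $a=r+2g-1-\sum(\nu_i+1)$ is non-negative. Let $S_r$ be the set of all tuples with product one in the classes
\begin{align*}
C_1&=(N), & C_2&=\big((\nu_i+2)_i,\,2^a,\,1,\ldots,1\big),\\
C_3&=(2,\ldots,2,\,1^{2r-\epsilon}), & C_4&=(2,\ldots,2,\,1^{\epsilon}).
\end{align*}
They are transitive, and by Riemann--Hurwitz they lie in the given stratum. We let $N\to\infty$ with $r$ fixed, and then study the limit as a function of $r$.

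Below, $e$ runs over the lengths of the non-trivial cycles of $C_2$. Put
$$P(s)=\prod_e\frac{(s+1)^e-(s-1)^e}{2^e}=\sum_mP_ms^m.$$
Each $2$-cycle contributes a factor $s$. The polynomial $P$ has degree $r-1+2g$ and non-negative coefficients, and it involves only powers of that parity. The numbers $\pi_h=P_{r-1+2h}$ for $0\leq h\leq g$ do not depend on $r$, and $\pi_g>0$. Define polynomials in $r$ by
$$b_h(r)=\pi_h4^{-h}\binom{r-1+2h}{h},\qquad b(r)=\sum_{h=0}^gb_h(r).$$
Note that $b(r)>0$ for $r\geq1$.

Let $\chi_j$ be the character of the hook $(N-j,1^j)$. For $\alpha\in S_N$ with cycle lengths $\ell$,
\begin{equation}\label{eq:G}
G_\alpha(x_1,x_2):=\frac{\prod_\ell(x_1^\ell-x_2^\ell)}{x_1-x_2}=\sum_j(-1)^j\chi_j(\alpha)x_1^{N-1-j}x_2^j.
\end{equation}
By the Frobenius formula, the number of $\sigma$ in a class $C$ for which $\alpha\sigma$ is an $N$-cycle is
\begin{equation}\label{eq:hook}
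\frac{|C|}{N}\sum_j(-1)^j\chi_j(\alpha)\chi_j(C)\binom{N-1}{j}^{-1}.
\end{equation}

\subsection{The two polynomial terms}

\begin{lemma}\label{le:local}
There is a polynomial $U$, depending only on $g,\nu,\epsilon$, such that for fixed $r$ and large $N$ the set $S_r$ is non-empty and
$$\EE_{S_r}[w(\sigma_2\sigma_3)+w(\sigma_2\sigma_4)]=w(C_2)+w(C_3)+w(C_4)-N+\frac{U(r)}{b(r)N}+O(N^{-2}).$$
\end{lemma}

\begin{proof}
The form $G_C$ is symmetric or antisymmetric in $x_1,x_2$. So, up to sign, the sum in \eqref{eq:hook} is the $\mathrm{SL}_2$-invariant pairing of the binary forms $G_\alpha$ and $G_C$. Suppose $C$ consists of involutions with $f'$ fixed points. In the coordinates $x_1\pm x_2$ the form $G_C$ is a monomial. Hence \eqref{eq:hook} is a non-zero constant, independent of $\alpha$, times
$$[y^{(N-f')/2+1}]\prod_\ell D_\ell(y),\qquad D_\ell(y)=(1+y)^\ell-(1-y)^\ell.$$
This is a form of the formula of Goupil and Schaeffer \cite{GS}.

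Fix $\sigma_2$. Let $\sigma$ be uniform in one of $C_3,C_4$, with $f$ fixed points, and let $C$ be the other class, so that $f+f'=2r$. Let $R(y)$ be the product of the $D_\ell$ over the cycles of $\sigma_2\sigma$, divided by the same product for $\sigma$. The latter is a multiple of $y^{(N+f)/2}$. So the number of ways to complete $(\sigma_2,\sigma)$ to a tuple in $S_r$ is proportional to $[y^{1-r}]R$.

The Laurent polynomial $R$ is multiplicative over the orbits of $\langle\sigma_2,\sigma\rangle$, and $w(\sigma_2\sigma)-w(\sigma)$ is additive over them. Only orbits meeting the support of $\sigma_2$ contribute. So both take finitely many values, independent of $N$.

Call it a \emph{coincidence} if $\sigma$ exchanges two points of the support of $\sigma_2$, or fixes one. With probability $1-O(1/N)$ there is none. Then each $e$-cycle of $\sigma_2$ gives a $2e$-cycle of $\sigma_2\sigma$, so
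$$w(\sigma_2\sigma)-w(\sigma)=\frac12\sum_e\Big(\frac1e-e\Big)=\frac{w(C_2)-N}{2},\qquad R=\prod_e\frac{D_{2e}}{D_2^e}=P(s),$$
where $s=(y+y^{-1})/2$. In this case $[y^{1-r}]R=2^{1-r}b(r)>0$.

Two or more coincidences occur with probability $O(N^{-2})$. A given single coincidence has probability $1/N$ or $f/N$, up to $O(N^{-2})$. Sort the single coincidences by the lengths of the cycles involved and by relative position within a cycle. This gives finitely many types, independent of $r$. The number of coincidences of a given type is a polynomial in $a$, and the resulting change in $w(\sigma_2\sigma)$ is a constant. Moreover $R=s^{a-i}R_0(y)$, where $i\leq2$ and the Laurent polynomial $R_0$ depend only on the type.

Since $a-r$ is constant, $2^{r}[y^{1-r}]s^{a-i}R_0$ is a fixed linear combination of binomial coefficients $\binom{a-i}{h}$ with fixed $h$. It is therefore a polynomial in $r$. As $f$ is also a polynomial in $r$, summing over the types and over the two choices of $\sigma$ proves the lemma.
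\end{proof}

\subsection{The term with a pole}
Define rational functions of $r$ by
\begin{equation}\label{eq:Theta}
\Theta_h(r)=(2r+2h-1)\Big(r+\sum_{j=1}^h\frac{c_j(r)\,(h)_j}{(r+h-\frac12)_j}\Big),\qquad c_j(r)=\frac2{j(2j-1)}-\frac{2r}{4j^2-1}.
\end{equation}

\begin{lemma}\label{le:loop}
For fixed $r$, we have
$$\lim_{N\to\infty}N\,\EE_{S_r}[w(\sigma_3\sigma_4)]=\frac1{b(r)}\sum_{h=0}^gb_h(r)\Theta_h(r).$$
\end{lemma}

\begin{proof}
By \eqref{eq:hook}, a pair $(\sigma_3,\sigma_4)$ with product $\alpha$ has weight $\sum_j\omega_j[x_1^{N-1-j}x_2^j]G_\alpha$, where $\omega_j=\chi_j(C_2)/\binom{N-1}{j}$. Write $\prod_e(1-u^e)=\sum_{i=0}^Eq_iu^i$ with $E=\sum e$. Then \eqref{eq:G} gives
\begin{equation}\label{eq:omega}
\omega_j=\sum_i(-1)^iq_i\frac{(j)_i(N-1-j)_{E-i}}{(N-1)_E}=\sum_{m\leq E}\big(P_m+O(1/N)\big)\Big(\frac{N-1-2j}{N}\Big)^m,
\end{equation}
where the error terms do not depend on $j$.

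The orbits of $\langle\sigma_3,\sigma_4\rangle$ are polygons, $r-\epsilon$ paths with an even number of points, and $\epsilon$ paths with an odd number. A path with $\ell$ points gives one $\ell$-cycle of $\alpha$. For $i=0,1$, with $\ell$ running over the positive integers of parity $i$, put
$$p_i=\sum_\ell(x_1^\ell-x_2^\ell),\qquad \tilde p_i=\sum_\ell\frac{x_1^\ell-x_2^\ell}{\ell}.$$
By the exponential formula, $\sum_N\frac1{N!}\sum_{(\sigma_3,\sigma_4)}G_\alpha$ is a constant multiple of
$$F=\frac{p_0^{r-\epsilon}p_1^\epsilon}{x_1-x_2}\exp\sum_{n\geq1}\frac{(x_1^n-x_2^n)^2}{2n}=\frac{p_0^{r-\epsilon}p_1^\epsilon}{x_1-x_2}\cdot\frac{1-x_1x_2}{\sqrt{(1-x_1^2)(1-x_2^2)}}.$$
Inserting the factor $w(\alpha)$ multiplies $F$ by
$$\Lambda=\sum_{n\geq1}\frac{(x_1^n-x_2^n)^2}{n^2}+(r-\epsilon)\frac{\tilde p_0}{p_0}+\epsilon\,\frac{\tilde p_1}{p_1}.$$

Substitute $x_1=ze^\theta$ and $x_2=ze^{-\theta}$. Summing the coefficients of degree $N-1$ against $(N-1-2j)^m$ is then the operation $m!\,[z^{N-1}\theta^m]$. The coefficients of $\theta^m$ in $F$ and $F\Lambda$ are rational functions of $z$ with poles only at $\pm1$. They have the parity of $N-1$, so the two poles contribute equally.

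To find the leading terms at $z=1$, put $z=e^{-\tau}$ and $\theta=v\tau$. As $\tau\to0$, coefficientwise in $v$, we have $p_i\sim v/\big(\tau(1-v^2)\big)$ and $\tilde p_i\sim\artanh v$. We obtain
$$F=\tfrac12\tau^{-r-1}\big(\Gamma(v)+O(\tau)\big),\qquad\Lambda=\tau\big(\Omega(v)+O(\tau)\big),$$
where $\Gamma(v)=v^{r-1}(1-v^2)^{-r-1/2}$ and
\begin{align*}
\Omega(v)&=2(1+v)\log(1+v)+2(1-v)\log(1-v)+r(1-v^2)\frac{\artanh v}{v}\\
&=r+\sum_{j\geq1}c_j(r)v^{2j}.
\end{align*}
Consequently,
\begin{align*}
[z^{N-1}\theta^m]F&=\frac{N^{r+m}}{(r+m)!}\big([v^m]\Gamma+O(1/N)\big),\\
[z^{N-1}\theta^m]F\Lambda&=\frac{N^{r+m-1}}{(r+m-1)!}\big([v^m](\Gamma\Omega)+O(1/N)\big).
\end{align*}
By \eqref{eq:omega}, the limit in the lemma equals
$$\sum_m\frac{P_m\,m!}{(r+m-1)!}[v^m](\Gamma\Omega)\Big/\sum_m\frac{P_m\,m!}{(r+m)!}[v^m]\Gamma .$$
Only the values $m=r-1+2h$ with $0\leq h\leq g$ contribute. For these,
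$$\frac{m!}{(r+m)!}[v^m]\Gamma=\frac{(r-1)!}{(2r-1)!}\,4^{-h}\binom mh,\qquad\frac{[v^{m-2j}]\Gamma}{[v^m]\Gamma}=\frac{(h)_j}{(r+h-\frac12)_j},$$
and $r+m=2r+2h-1$. This gives the stated formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Since $w(C_1)=1/N$, Proposition~\ref{prop:L} and Lemmas~\ref{le:local} and~\ref{le:loop} give
$$\lim_{N\to\infty}6N\,L^+(S_r)=-1+\frac{U(r)+\sum_hb_h(r)\Theta_h(r)}{b(r)}.$$
Suppose the right side is the same for all large integers $r$. Then the rational function $\sum_hb_h\Theta_h$ is a polynomial.

By \eqref{eq:Theta}, the poles of $\Theta_h$ lie among $-\frac12,-\frac32,\ldots,\frac32-h$. So at $r=\frac32-g$ only $\Theta_g$ can be singular. It does have a pole there, by Lemma~\ref{le:res}, and $b_g(\frac32-g)=\pi_g4^{-g}\binom{g+1/2}{g}\neq0$. This is a contradiction.

Hence there are $r$ and $r'$ with different limits, and $L^+(S_r)\neq L^+(S_{r'})$ for all large $N$ of parity $\epsilon$. The stratum is connected for large $N$, so it is varying.
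\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Only finitely many strata of genus $g$ have at most two poles, and the others are connected. Let one of the others be non-varying. By Proposition~\ref{prop:iso}(a) and (c), we have $d_2\leq4g$, and each order $d\geq2$ occurs fewer than $8g+4$ times. So the collection of non-simple zeros other than the first ranges over a finite set.

If $d_1<12g-6$, the collection of all non-simple zeros ranges over a finite set, and Proposition~\ref{prop:simple} bounds the number of simple zeros. If $d_1\geq12g-6$, there are fewer than $4g-1$ simple zeros by Proposition~\ref{prop:iso}(b). Then $(d_2,d_3,\ldots)$ ranges over a finite set, and Proposition~\ref{prop:large} bounds $d_1$.
\end{proof}

\appendix

\section{Calculation of the residue}\label{sec:res}

\begin{lemma}\label{le:res}
Let $K_g=\prod_{i=1}^g\frac{2i}{2i+1}$. The residue of $\Theta_g$ at $r=\frac32-g$ is
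$$\tfrac12K_g(2g^2+3g+7)-4.$$
It vanishes for $g=1$ and is positive for $g\geq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:Theta}, the residue is $2\sum_{j=2}^g(-1)^j\binom gj\phi(j)$, where
$$\phi(j)=j(j-1)\,c_j(\tfrac32-g)=\frac{2g+1}4-\frac{2g+5}{8(2j-1)}-\frac{3(2g-3)}{8(2j+1)}.$$
The last expression gives $\phi(0)=2$ and $\phi(1)=0$. The identity $\sum_{j=0}^g(-1)^j\binom gj\frac1{x+j}=\frac{g!}{x(x+1)\cdots(x+g)}$ at $x=\pm\frac12$ yields
$$\sum_{j=0}^g\frac{(-1)^j}{2j+1}\binom gj=K_g,\qquad\sum_{j=0}^g\frac{(-1)^j}{2j-1}\binom gj=-(2g+1)K_g.$$
Hence $\sum_{j=0}^g(-1)^j\binom gj\phi(j)=K_g(2g^2+3g+7)/4$. Removing the term $j=0$ gives the formula.

The residue is zero for $g=1$. It increases strictly with $g$, because
$$(2g+2)(2g^2+7g+12)>(2g+3)(2g^2+3g+7).\qedhere$$
\end{proof}

\begin{thebibliography}{MNP}

\bibitem[Ch]{Ch} D.~Chen, \emph{Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.

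\bibitem[CM]{CM} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014). Numbering as in arXiv:1204.1707.

\bibitem[CY]{CY} D.~Chen and F.~Yu, \emph{Filtration and splitting of the Hodge bundle on the non-varying strata of quadratic differentials}, arXiv:2306.06702.

\bibitem[EKZ]{EKZ} A.~Eskin, M.~Kontsevich and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).

\bibitem[EO]{EO} A.~Eskin and A.~Okounkov, \emph{Pillowcases and quasimodular forms}, in Algebraic geometry and number theory, Progr. Math. 253, Birkh\"auser, 2006.

\bibitem[Fo]{Fo} C.~Fougeron, \emph{Lyapunov exponents of the Hodge bundle over strata of quadratic differentials with large number of poles}, arXiv:1611.07728.

\bibitem[GH]{GH} J.~Grivaux and P.~Hubert, \emph{Loci in strata of meromorphic quadratic differentials with fully degenerate Lyapunov exponents}, J. Mod. Dyn. 8 (2014); arXiv:1307.3481.

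\bibitem[GS]{GS} A.~Goupil and G.~Schaeffer, \emph{Factoring $n$-cycles and counting maps of given genus}, European J. Combin. 19 (1998).

\bibitem[La]{La} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. 41 (2008).

\bibitem[LaS]{LaS} M.~Larsen and A.~Shalev, \emph{Characters of symmetric groups: sharp bounds and applications}, Invent. Math. 174 (2008).

\bibitem[LiS]{LiS} M.~Liebeck and A.~Shalev, \emph{Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks}, J. Algebra 276 (2004).

\bibitem[Mac]{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MNP]{MNP} M.~Magee, F.~Naud and D.~Puder, \emph{A random cover of a compact hyperbolic surface has relative spectral gap $\frac3{16}-\varepsilon$}, Geom. Funct. Anal. 32 (2022).

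\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. 68 (1993).

\bibitem[Ve]{Ve} W.~Veech, \emph{The Teichm\"uller geodesic flow}, Ann. of Math. 124 (1986).

\end{thebibliography}

\end{document}
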